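\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fi}{\operatorname{Fi}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rt}{{\rhd}}

\title{Goldblatt-Thomason for arbitrary classes of LE-frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the closure hypothesis from the Goldblatt-Thomason theorem for normal
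LE-logics, and determine exactly the signatures in which this can be done while
keeping the classical form of the theorem. They include all signatures of boxes
and diamonds.
\end{abstract}

\section{Introduction}

Normal LE-logics are the logics of bounded, not necessarily distributive,
lattices with a set $\cF$ of diamond-like and a set $\cG$ of box-like operations.
Their polarity-based frames give them a uniform relational semantics, in which
formulas denote formal concepts. A basic question in the model theory of this
semantics is which classes of frames can be defined by sequents.

Conradie, Palmigiano and Tzimoulis \cite{CPT} answered it for classes
\emph{closed under ultrapowers}, extending the theorem of Goldblatt and Thomason
\cite{GT}. Such a class is definable if and only if it is closed under p-morphic
images, generated subframes and co-products, and reflects filter-ideal
extensions. Goldblatt \cite[Section 12]{Go}, using a first-order notion of
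morphism, obtained a version for classes \emph{closed under filter-ideal
(canonical) extensions}. Other non-distributive versions are due to Suzuki
\cite{Su} and Massas \cite{Ma}, and hypotheses of the same two kinds appear in
recent theorems for other logics \cite{BKO,GSC}. These hypotheses exclude some
definable classes, for instance the polarities with a modular concept lattice.

The present paper treats \emph{arbitrary} classes. Call a signature \emph{tame}
if all its connectives are monotone and at least one of $\cF$, $\cG$ contains
only connectives of arity at most one. The pure lattice signature is tame, as are
the signatures of the epistemic and rough-concept logics that motivate
\cite{CPT}. Call a signature a \emph{single negation} if it consists of one unary
antitone connective. We prove the following.
\begin{enumerate}
\item In a tame signature, a class of frames is definable if and only if it is
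closed under p-morphic images, generated subframes, co-products and \emph{double
extensions}, and reflects double extensions (Theorem \ref{thm:tame}). The first
three constructions are those of \cite{CPT}.
\item Some extension operator can play the role of the double extension if and
only if the signature is tame or a single negation. A functorial one can do so if
and only if the signature is tame (Theorem \ref{thm:class}).
\item In every signature, a class is definable if and only if it is closed under
co-products and \emph{exact subquotients} (Theorem \ref{thm:all}).
\end{enumerate}
The first two are the main results. The third is a direct adaptation of the
characterization by SA-constructions in \cite{GT}. It contains the theorem of
\cite{CPT}, and shows what remains true where the classical form is impossible.

The lattice behind the double extension is the filter completion of the ideal
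completion. Such iterated completions, and the lifting of maps to them, were
studied by Gehrke and Priestley \cite{GP} and Gouveia and Priestley \cite{GoP}.
That ideal completions preserve identities is classical \cite{BH}.
Bezhanishvili, Dmitrieva, de Groot and Moraschini \cite{BDGM} used the iterated
completion to prove all weak positive modal logics complete for a semilattice
semantics. The antitone case of our negative result builds on a theorem of
Kaplansky \cite{Ka}, whose use as an obstacle to completions we take from Harding
\cite{Ha}.

\paragraph{Structure of the paper.} Section \ref{sec:prel} recalls the duality we
need. Section \ref{sec:con} introduces the new constructions. Section
\ref{sec:obs} builds the classes that defeat every extension operator. Section
\ref{sec:GT} proves the three results above, Section \ref{sec:app} gives
consequences and examples, and Section \ref{sec:concl} concludes.

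\section{Preliminaries}\label{sec:prel}

\subsection{LE-algebras}

In a signature $\cL=\cL(\cF,\cG)$, each connective has an arity $n\geq0$ and an
order-type $\varepsilon\in\{1,\partial\}^n$. Coordinates of type $1$ are
\emph{monotone} and the others \emph{antitone}. An \emph{$\cL$-algebra} is a
bounded lattice $A$ in which each $f\in\cF$ preserves finite joins, and each
$g\in\cG$ finite meets, in every coordinate, as a map
$A^{\varepsilon_1}\times\dots\times A^{\varepsilon_n}\to A$. Here $A^1=A$ and
$A^\partial$ is the order dual. The algebra is \emph{complete} if its lattice is
complete and the same holds for arbitrary joins and meets. Homomorphisms and
embeddings preserve the finitary operations. They are \emph{complete} if they
also preserve all joins and meets.

A sequent $s\vdash t$ is valid in $A$ if $s\leq t$ holds identically. We write
$\V(\mathsf C)$ for the variety generated by an algebra or a class $\mathsf C$.

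\subsection{LE-frames}

An \emph{$\cL$-frame} $\F$ is a polarity $(W,U,N)$ with relations
$R_f\subseteq U\times W^{\varepsilon_f}$ and
$R_g\subseteq W\times U^{\varepsilon_g}$ whose one-variable sections are all
Galois-stable. In an antitone coordinate, $W$ and $U$ are interchanged. The
complex algebra $\F^+$ is the concept lattice with the induced operations. A
class of frames is \emph{definable} if it consists of all frames validating some
set of sequents. We use the following facts from \cite[Sections 2 and 3]{CPT}.
\begin{itemize}
\item[(F1)] $\F^+$ is a complete $\cL$-algebra validating the same sequents as $\F$.
\item[(F2)] $(\coprod_i\F_i)^+\cong\prod_i\F_i^+$. The empty family is allowed.
\item[(F3)] P-morphisms $\F\to\bG$ correspond to complete homomorphisms
$\bG^+\to\F^+$. The frame $\bG$ is a p-morphic image of $\F$
($\F\twoheadrightarrow\bG$) iff some such homomorphism is injective, and $\F$ is a
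generated subframe of $\bG$ ($\F\hookrightarrow\bG$) iff one is surjective.
\item[(F4)] The complex algebra of the filter-ideal frame of $A$ is the canonical
extension $A^\delta\supseteq A$. A homomorphism $h:A\to B$ that is injective
(surjective) extends to an injective (surjective) complete homomorphism
$A^\delta\to B^\delta$.
\end{itemize}
The filter-ideal frame of $\F^+$ is the \emph{filter-ideal extension} $\F^\star$.
By (F1)--(F3), definable classes are closed under p-morphic images, generated
subframes and co-products. We call these the \emph{basic constructions}.

\begin{lemma}\label{lem:rep}
Let $C$ be a complete $\cL$-algebra, $W\subseteq C$ join-dense and $U\subseteq C$
meet-dense. Put $R_f(u,\bar w)$ iff $f(\bar w)\leq u$, and $R_g(w,\bar u)$ iff
$w\leq g(\bar u)$. With these relations, $(W,U,\leq)$ is an $\cL$-frame whose
complex algebra is isomorphic to $C$.
\end{lemma}
\begin{proof}
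By density, $c\mapsto(W\cap\dn c,\,U\cap\up c)$ is an isomorphism onto the concept
lattice. Each section is the trace on $W$ of a down-set closed under all joins,
or the trace on $U$ of an up-set closed under all meets. Such sets are principal,
so the sections are stable. By completeness, $f(\bar c)$ is the join of the
$f(\bar w)$, where $w_i$ ranges over $W\cap\dn c_i$ in monotone coordinates and
over $U\cap\up c_i$ in antitone ones. Hence $R_f$ induces $f$. The case of $g$ is
dual.
\end{proof}

We write $C_+$ for this frame when $W=U=C$. Birkhoff's theorem, (F1) and (F2)
give the next lemma.

\begin{lemma}\label{lem:birk}
If $\K$ is closed under co-products and $\F$ validates the theory of $\K$, then
there are $\bG\in\K$, an algebra $A$ and homomorphisms
$\F^+\twoheadleftarrow A\hookrightarrow\bG^+$.
\end{lemma}

\section{Constructions on LE-frames}\label{sec:con}

\subsection{Extension operators}

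The following definition says what we mean by the classical form of the theorem.

\begin{definition}
An \emph{extension operator} $E$ assigns to each frame $\F$ a frame $E(\F)$ such
that $\F^+$ embeds in $E(\F)^+$. A class $\K$ \emph{reflects} $E$ if $E(\F)\in\K$
implies $\F\in\K$. We say that $E$ \emph{characterizes definability} if the
definable classes are exactly those which are closed under the basic
constructions and under $E$, and reflect $E$.

We call $E$ \emph{functorial} if $E(\F)=X(\F^+)$, where $X$ assigns to every
$\cL$-algebra $A$ a frame $X(A)$ such that $A$ embeds in $X(A)^+$, and
\[
A\hookrightarrow B\ \text{ implies }\ X(B)\twoheadrightarrow X(A),\qquad
A\twoheadrightarrow B\ \text{ implies }\ X(B)\hookrightarrow X(A).
\]
\end{definition}

The filter-ideal extension is functorial by (F4), but it does not preserve
validity.

\subsection{The double extension}

For a bounded lattice $A$, let $\Id A$ be the lattice of nonempty ideals under
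inclusion, and $\Fi A$ the lattice of nonempty filters under reverse inclusion.
Both are complete. A monotone map $k:A_1\times\dots\times A_n\to B$ lifts to
\[
(\Id k)(\bar I)=\dn k[I_1\times\dots\times I_n],\qquad
(\Fi k)(\bar F)=\up k[F_1\times\dots\times F_n].
\]
If all connectives are monotone, we equip $\Id A$ and $\Fi A$ with the lifted
operations.

\begin{lemma}\label{lem:id}
Suppose that all connectives are monotone, and let $A$ be an $\cL$-algebra.
\begin{enumerate}
\item Lifting preserves projections, composition and the pointwise order of
monotone maps. Hence it preserves adjunctions.
\item $A$ embeds in $\Id A$, and the two validate the same sequents. In
particular, $\Id A$ is an $\cL$-algebra.
\item If a monotone map $k$ preserves finite joins in some coordinate, then
$\Id k$ has a right adjoint in that coordinate.
\item If $h$ is a homomorphism, so is $\Id h$, and it is injective or surjective
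when $h$ is.
\end{enumerate}
The same holds for $\Fi$, with finite meets and left adjoints in item 3.
\end{lemma}
\begin{proof}
1. Projections are preserved because ideals are nonempty, and the order clearly
is. The ideal $(\Id k)((\Id k_1)(\bar I),\dots,(\Id k_n)(\bar I))$ is the down-set
of the elements $k(k_1(\bar a_1),\dots,k_n(\bar a_n))$ with $\bar a_j\in\bar I$.
Replacing all $\bar a_j$ by their join shows that it is the value of the lifted
composite. An adjunction $k\dashv r$ is expressed by $\mathrm{id}\leq rk$ and
$kr\leq\mathrm{id}$.

2. The embedding is $a\mapsto\dn a$. The lattice operations of $\Id A$ are the
lifts of those of $A$, so $t^{\Id A}=\Id(t^A)$ for every term $t$ by item 1. Thus
$s^A\leq t^A$ implies $s^{\Id A}\leq t^{\Id A}$.

3. Take the first coordinate and fix $I_2,\dots,I_n$. The adjoint sends $J$ to the
ideal $\{a: k(a,a_2,\dots,a_n)\in J\text{ for all }a_j\in I_j\}$.

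4. Item 1 shows that $\Id h$ commutes with the operations. If $h$ is injective
then $h^{-1}[\dn h[I]]=I$, and if $h$ is surjective then $\dn h[h^{-1}[J]]=J$.

Finally, $\Fi A=(\Id A^\partial)^\partial$.
\end{proof}

Now let $\cL$ be tame. Put $A^\sharp=\Fi\Id A$ if all members of $\cF$ have arity
at most one, and $A^\sharp=\Id\Fi A$ otherwise. Define $h^\sharp$ accordingly.

\begin{prop}\label{prop:sharp}
$A^\sharp$ is a complete $\cL$-algebra in which $A$ embeds, and it validates the
same sequents as $A$. For every homomorphism $h:A\to B$, the map $h^\sharp$ is a
complete homomorphism, and it is injective or surjective when $h$ is.
\end{prop}
\begin{proof}
By duality assume $A^\sharp=\Fi\Id A$. In view of Lemma \ref{lem:id}, only the
claims of completeness need proof. Let $k$ be $h$ or a unary member of $\cF$.
Then $\Id k$ has a right adjoint by item 3, hence so does $\Fi\Id k$ by item 1.
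So $\Fi\Id k$ preserves all joins. Now let $k$ be $h$ or a member of $\cG$. Then
$\Id k$ preserves finite meets in each coordinate, by items 4 and 2. By item 3
for $\Fi$, the map $\Fi\Id k$ preserves all meets in each coordinate.
\end{proof}

\begin{definition}
Suppose $A^\sharp=\Fi\Id A$. The \emph{double frame} $\mathbb D(A)$ has as objects
the filters $\Phi$ of $\Id A$, and as features the ideals $I$ of $A$, with
\[
\Phi N I\iff I\in\Phi,\qquad R_f(I,\Phi)\iff f^{-1}[I]\in\Phi,\qquad
R_g(\Phi,\bar I)\iff(\Id g)(\bar I)\in\Phi,
\]
and $R_f(I)$ iff $f\in I$ for nullary $f$. The other case is order dual. The
\emph{double extension} of a frame $\F$ is $\mathbb D(\F^+)$.
\end{definition}

This is the frame of Lemma \ref{lem:rep} for $C=W=A^\sharp$, with $U$ the set of
principal filters of $\Id A$. Hence $\mathbb D(A)^+\cong A^\sharp$, and
Proposition \ref{prop:sharp} and (F3) yield:

\begin{cor}\label{cor:double}
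The double extension is a functorial extension operator, with $X=\mathbb D$.
Moreover, $\mathbb D(A)$ validates the same sequents as $A$.
\end{cor}

\subsection{Exact subquotients}

Here the signature is arbitrary. We regard the concepts of $\F$ as concepts of
$\F^\star$.

\begin{definition}
$\F$ is an \emph{exact subquotient} of $\bG$ if there are p-morphisms
$\F^\star\hookrightarrow\bH\twoheadleftarrow\bG^\star$ such that each concept of
$\F$ is the restriction of a concept of $\bH$ whose preimage is a concept of
$\bG$. That is, the dual maps $q:\bH^+\to(\F^+)^\delta$ and
$j:\bH^+\to(\bG^+)^\delta$ satisfy $\F^+\subseteq q[j^{-1}[\bG^+]]$.
\end{definition}

\section{An obstruction for non-tame signatures}\label{sec:obs}

This section proves the following theorem, in which the homomorphisms need not be
complete.

\begin{thm}\label{thm:obs}
Let $\cL$ be neither tame nor a single negation. There is a non-definable class
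$\K$ of $\cL$-frames such that:
\begin{enumerate}
\item $\K$ is closed under co-products;
\item if $\bG\in\K$ and $\F^+$ embeds in $\bG^+$, then $\F\in\K$;
\item if $\F\in\K$, $\bG$ validates the theory of $\K$, and there is a
homomorphism $\F^+\to\bG^+$, then $\bG\in\K$.
\end{enumerate}
\end{thm}

The class will be given by an infinitary inequality $a\leq\bigvee_nu_n$ between
closed terms, inside a suitable variety. Such an inequality always passes to
subalgebras that are complete lattices. We choose the variety so that it also
passes forward along homomorphisms. This is done first in an auxiliary signature
(Lemma \ref{lem:forward}), which is then coded in $\cL$ (Lemma \ref{lem:code}).
There are two cases.
\begin{itemize}
\item[(M)] All connectives are monotone, and some $f\in\cF$ and $g\in\cG$ have
arity at least two.
\item[(A)] Some connective $g$ has an antitone coordinate, say the first. Passing
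to order duals interchanges $\cF$ and $\cG$, so we may assume $g\in\cG$.
\end{itemize}

\subsection{The auxiliary algebras}

For each integer $k\geq1$ we define an algebra $B_k$ with bounds $0,1$ and
constants $a,u_n,x_i^n,y_i^n$ for $i,n\geq1$. In both cases $u_n=1$ if $k\leq n$,
and $u_n=0$ otherwise.

\emph{Case (M).} $B_k$ is the chain $\{0,\frac1k,\dots,1\}$, with $a=1$ and two
monotone $\{0,1\}$-valued operations:
\[
\gamma(x,y)=1\iff x+y\geq1,\qquad
\varphi(x,y)=1\iff x+y\geq1\text{ and }x,y>0.
\]
If $k\leq n$, put $x_i^n=\min(\frac ik,1)$ and $y_i^n=\max(1-\frac ik,\frac1k)$.
If $k>n$, put $x_i^n=0$ and $y_i^n=1$. Every $B_k$ satisfies
\begin{gather}
\gamma(p,q)\wedge\varphi(p,1)\wedge\varphi(1,q)\leq\varphi(p,q),\label{eq:M1}\\
\varphi(x_i^n,y_{i+1}^n)\leq u_{i+1},\quad \gamma(x_i^n,y_i^n)=1,\quad
x_1^m\leq y_i^n,\quad u_n\leq\varphi(x_1^n,1)\wedge\varphi(1,x_1^n).\label{eq:M2}
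\end{gather}
For the first inequality in \eqref{eq:M2}, note that
$x_i^n+y_{i+1}^n=1-\frac1k$ when $i+1<k\leq n$.

\emph{Case (A).} $B_k$ is the modular ortholattice of subspaces of
$\mathbb R^{k+1}$, with orthocomplement $\neg$. Let $v_0,\dots,v_k$ be an
orthonormal basis, let $a=\langle v_0\rangle$, and put
\[
(x_i^n,y_i^n)=\begin{cases}
(\langle v_i\rangle,\langle v_0+v_i\rangle)&\text{if }k\leq n\text{ and }i\leq k,\\
(0,1)&\text{if }k\leq n\text{ and }i>k,\\
(0,0)&\text{if }k>n.\end{cases}
\]
In every $B_k$, both $u_n$ and $y_i^n$ increase with $n$, and
\begin{equation}\label{eq:A1}
x_i^n\leq\neg x_j^m\ \ (i\neq j),\qquad a\wedge u_n\leq x_i^n\vee y_i^n,\qquad
a\wedge(y_1^n\vee\dots\vee y_m^n)\leq u_m.
\end{equation}
The last inequality holds because $v_0$ is not in the span of
$v_0+v_1,\dots,v_0+v_k$.

Let $B_\infty$ be $\{0,1\}$ in case (M) and $\{0,a,\neg a,1\}$ in case (A),
regarded as a subset of each $B_k$. It is closed under the non-constant
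operations, which act on it independently of $k$. Each constant has a fixed value
in $B_\infty$ for all large $k$, and we interpret it in $B_\infty$ by that value.
Thus
\begin{equation}\label{eq:key}
a\leq\textstyle\bigvee_n u_n
\end{equation}
holds in $B_k$ for finite $k$, and fails in $B_\infty$.

Kaplansky \cite{Ka} proved that a complete modular ortholattice is a continuous
geometry. In particular it satisfies $b\wedge\bigvee c_n=\bigvee(b\wedge c_n)$ for
increasing sequences, and the dual law for decreasing ones. We refer to these
laws as \emph{continuity}.

\begin{lemma}\label{lem:kap}
Suppose that elements $a,X_i,Y_i,u_i$ ($i\geq1$) of a complete modular
ortholattice satisfy
\begin{equation}\label{eq:A2}
X_i\leq\neg X_j\ \ (i\neq j),\qquad a\leq X_i\vee Y_i,\qquad
a\wedge(Y_1\vee\dots\vee Y_m)\leq u_m.
\end{equation}
Then $a\leq\bigvee_mu_m$.
\end{lemma}
\begin{proof}
Put $Y=\bigvee_iY_i$, $T_n=\bigvee_{i\geq n}X_i$ and $T=\bigwedge_nT_n$. Since
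$T\leq T_{i+1}\leq\neg X_i$ for all $i$, we have $T\leq T_1\wedge\neg T_1=0$. By
continuity, $a\leq\bigwedge_n(Y\vee T_n)=Y\vee T=Y$. By continuity again,
$a=\bigvee_m(a\wedge(Y_1\vee\dots\vee Y_m))\leq\bigvee_mu_m$.
\end{proof}

\begin{lemma}\label{lem:forward}
Let $h:B\to B'$ be a homomorphism between members of $\V(\{B_k:k<\infty\})$ whose
lattices are complete. In case (M), assume that in both algebras $\varphi$
preserves nonempty joins in its first argument and $\gamma$ preserves nonempty
meets in its second. If \eqref{eq:key} holds in $B$, then it holds in $B'$.
\end{lemma}
\begin{proof}
\emph{Case (M).} In $B$ put $X_i=\bigvee_nx_i^n$ and $Y_i=\bigwedge_ny_i^n$. By
\eqref{eq:M2} and monotonicity,
\begin{align*}
\varphi(X_i,Y_{i+1})&=\textstyle\bigvee_n\varphi(x_i^n,Y_{i+1})
 \leq\bigvee_n\varphi(x_i^n,y_{i+1}^n)\leq u_{i+1},\\
\gamma(X_i,Y_i)&=\textstyle\bigwedge_n\gamma(X_i,y_i^n)
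 \geq\bigwedge_n\gamma(x_i^n,y_i^n)=1.
\end{align*}
Also $X_1\leq Y_i$, and $\varphi(X_1,1)=\varphi(1,X_1)=1$ because
$\bigvee u_n=1$. These relations among the $X_i$, $Y_i$ and $u_i$ are finitary,
so $h$ preserves them. In $B'$ put $X=\bigvee_ihX_i$ and $Y=\bigwedge_ihY_i$. Then
\[
\varphi(X,Y)\leq\textstyle\bigvee_i\varphi(hX_i,hY_{i+1})\leq\bigvee_iu_{i+1},
\qquad \gamma(X,Y)\geq\bigwedge_i\gamma(hX_i,hY_i)=1.
\]
Since $hX_1\leq X\wedge Y$, we have $\varphi(X,1)=\varphi(1,Y)=1$. Now
\eqref{eq:M1} gives $1=\varphi(X,Y)\leq\bigvee u_n$.

\emph{Case (A).} In $B$ put $X_i=\bigvee_nx_i^n$ and $Y_i=\bigvee_ny_i^n$. By
\eqref{eq:A1}, $X_i\leq\neg X_j$ for $i\neq j$. By \eqref{eq:A1}, \eqref{eq:key}
and continuity,
\[
a=\textstyle\bigvee_n(a\wedge u_n)\leq X_i\vee Y_i,\qquad
a\wedge\bigvee_{i\leq m}Y_i=\bigvee_n\bigl(a\wedge\bigvee_{i\leq m}y_i^n\bigr)\leq u_m.
\]
So \eqref{eq:A2} holds in $B$, and hence for the $h$-images in $B'$. Apply Lemma
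\ref{lem:kap}.
\end{proof}

\subsection{Coding in the given signature}

\begin{lemma}\label{lem:code}
There are complete $\cL$-algebras $C_k$ for $1\leq k\leq\infty$, closed
$\cL$-terms $o,e$, and an $\cL$-term for each auxiliary operation and constant,
such that:
\begin{enumerate}
\item the interval $[o,e]$ of $C_k$, with these term operations, is isomorphic to
$B_k$;
\item in case (M), in every complete $\cL$-algebra, the term for $\varphi$
preserves nonempty joins in its first argument, and the term for $\gamma$
preserves nonempty meets in its second;
\item $C_\infty\in\V(\{C_k:k<\infty\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: storing the constants in one sequence.} Let $d_0=1$, and let
$d_1,d_2,\dots$ list the auxiliary constants. Let $M_k=B_k^{\omega}$ be the
lattice of sequences $x=(x_0,x_1,\dots)$, with bounds $\mathbf0,\mathbf1$.

In case (M), define $c\in M_k$ by $c_{2j}=0$ and $c_{2j+1}=d_j$, and put
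\begin{align*}
x\circ y&=(\varphi(x_0,y_0)\vee(x_1\wedge y_1),\ x_2\wedge y_2,\ x_3\wedge y_3,\ \dots),\\
x*y&=(\gamma(x_0,y_0),\ x_1\vee y_1\vee c_1,\ x_2\vee y_2\vee c_2,\ \dots).
\end{align*}
As $B_k$ is a finite chain, $\circ$ preserves all joins and $*$ all meets in each
argument. Also $c=\mathbf0*\mathbf0$. Write $\Diamond x=x\circ x$. Then
$(\Diamond^mc)_i=c_{i+m}$ for $i\geq1$, and $(\Diamond c)_0=(\Diamond^2c)_0=1$. Put
\[
e=\Diamond c\wedge\Diamond^2c,\qquad o=e\wedge c,\qquad
\delta_j=e\wedge\Diamond(c\wedge\Diamond^{2j}c).
\]
Here $c\wedge\Diamond^{2j}c=(0,d_j,\dots)$. Represent $\varphi$ by $p\circ q$ and
$\gamma$ by $e\wedge(p*q)$.

In case (A), let $c_0=1$, $c_{4j+2}=d_j$, and $c_i=0$ for all other $i$. Put
\[
\rt x=(\neg x_0\wedge\neg x_1,\ \neg x_2,\ \neg x_3,\ \dots).
\]
This turns all joins into meets, and $\rt\mathbf1=\mathbf0$. We have
$(\rt^mc)_i=\neg^mc_{i+m}$ for $i\geq1$, and $(\rt^2c)_0=c_2=1$. Put
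\[
e=c\wedge\rt^2c,\qquad o=e\wedge\rt e,\qquad
\delta_j=e\wedge\rt(\rt e\wedge\rt^{4j+1}c).
\]
Here $\rt e=(0,1,1,\dots)$ and $\rt e\wedge\rt^{4j+1}c=(0,\neg d_j,\dots)$.
Represent $\neg$ by $e\wedge\rt p$.

In both cases $o=\mathbf0$, $e=(1,0,0,\dots)$ and $\delta_j=(d_j,0,0,\dots)$.
With $d_j$ represented by $\delta_j$, the map $b\mapsto(b,0,0,\dots)$ is an
isomorphism from $B_k$ onto $[o,e]$.

\emph{Step 2: interpreting the connectives.} Let $C_k$ be $M_k$ with a new bottom
$\bot$ and a new top $\top$. Let $\pi:C_k\to M_k$ be the retraction with
$\pi\bot=\mathbf0$ and $\pi\top=\mathbf1$, and let $\rho$ map $C_k$ onto the
three-element chain by collapsing $M_k$. Both are complete lattice homomorphisms,
and together they reflect the order.

In each coordinate of a connective, one of $\bot,\top$ forces the value to be
$\bot$ (for $\cF$) or $\top$ (for $\cG$) by normality. Call this bound
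\emph{absorbing} and the other bound \emph{active}. On tuples with no absorbing
entry we define the operations as follows.
\begin{itemize}
\item In case (M), $f(x,y,\dots)=\pi x\circ\pi y$ and $g(x,y,\dots)=\pi x*\pi y$.
\item In case (A), if there is a second connective $g'\in\cF\cup\cG$, then
$g(x,\dots)=\rt\pi x$ and $g'(\dots)=c$.
\item In case (A), if $g$ is the only connective, then its arity is at least two,
and
\[
g(x,y,\dots)=\begin{cases}\rt\pi x&\text{if $y$ is active},\\
\mathbf1&\text{if }x,y\in M_k,\\
c&\text{if }x=\top\text{ and }y\in M_k.\end{cases}
\]
\item All remaining connectives take the value $\mathbf0$.
\end{itemize}

To see that $C_k$ is complete, fix non-absorbing values in all coordinates but
one. The absorbing value of that coordinate accounts for the empty join or meet.
So it suffices to consider nonempty families of non-absorbing values, whose joins
and meets are again non-absorbing. On these values the map takes its values in
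$M_k$, and is of one of three kinds. It is constant; or it is $\pi$ followed by an
operation from Step 1; or, in the third clause, it factors through $\rho$. The
first two kinds have the required preservation property. Since $\rho$ is complete
and maps onto a finite chain, the third kind only needs the right tonicity. This
follows from $\rt\pi x\leq\mathbf1$ and $\rt\pi\top=\mathbf0\leq c\leq\mathbf1$.

Filling unused coordinates with active bounds gives $\cL$-terms for $\circ,*$ or
for $\rt$. In the first three clauses, $c$ is the value of the closed term
$g(\bot,\bot,\dots)$, $g'(\dots)$ and $g(\top,\rt\top,\dots)$, respectively. Step
1 now gives item 1. Item 2 holds because the terms in question are
$f(p,q,\top,\dots,\top)$ and $e\wedge g(p,q,\bot,\dots,\bot)$.

\emph{Step 3: passing to the limit.} Regard $C_\infty$ as a subset of each $C_k$,
and fix a valuation in $C_\infty$. Let $t^k$ be the value of a term $t$ in $C_k$.
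We claim that $\rho t^k=\rho t^\infty$ for all $k$, and that for each $i$ we have
$(\pi t^k)_i=(\pi t^\infty)_i$ for all large $k$.

This follows by induction on $t$. For lattice operations, use that $\rho$ and
$\pi$ are homomorphisms. For a connective, the $\rho$-images of the arguments
determine both the clause that applies and the $\rho$-image of the value. Each
coordinate of the $\pi$-image of the value is then computed, by non-constant
operations of $B_k$, from finitely many $d_j$ and finitely many coordinates of the
$\pi$-images of the arguments. For large $k$ these inputs have their limit values
in $B_\infty$, where the operations do not depend on $k$. This proves the claim.

If $s^k\leq t^k$ for all finite $k$, the claim gives
$\rho s^\infty\leq\rho t^\infty$ and $\pi s^\infty\leq\pi t^\infty$. Hence
$s^\infty\leq t^\infty$, which proves item 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
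Let $\mathcal V=\V(\{C_k:k<\infty\})$, and read $a$ and $u_n$ as the closed
$\cL$-terms that represent them. Let $\K$ consist of the frames $\F$ such that
$\F^+\in\mathcal V$ and \eqref{eq:key} holds in $\F^+$. It contains $(C_k)_+$ for
all finite $k$, so its theory is that of $\mathcal V$. The frame $(C_\infty)_+$
validates this theory and is not in $\K$. Hence $\K$ is not definable.

Item 1 holds because joins in products are computed coordinatewise. For item 2,
the image of the join of the $u_n$ in $\F^+$ is an upper bound of the $u_n$ in
$\bG^+$, and so lies above $a$.

For item 3, note that in every member of $\mathcal V$ the interval $[o,e]$ is
closed under the representing terms and belongs to $\V(\{B_k:k<\infty\})$.
Indeed, after substituting $(p\vee o)\wedge e$ for each variable $p$, these facts
are expressed by sequents valid in all $C_k$. Nonempty joins and meets in $[o,e]$
are those of the whole algebra, and a homomorphism $\F^+\to\bG^+$ restricts to the
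intervals. By Lemmas \ref{lem:code}(2) and \ref{lem:forward}, \eqref{eq:key}
holds in $\bG^+$.
\end{proof}

\section{The Goldblatt-Thomason theorem for arbitrary classes}\label{sec:GT}

\begin{thm}\label{thm:tame}
Let $\cL$ be tame and let $\K$ be any class of $\cL$-frames. Then $\K$ is
definable if and only if it is closed under p-morphic images, generated
subframes, co-products and double extensions, and reflects double extensions.
\end{thm}
\begin{proof}
Necessity follows from (F1)--(F3) and Corollary \ref{cor:double}. Conversely, let
$\F$ validate the theory of $\K$, and take $\bG\in\K$ and $A$ as in Lemma
\ref{lem:birk}. Corollary \ref{cor:double} gives
\[
\mathbb D(\F^+)\hookrightarrow\mathbb D(A)\twoheadleftarrow\mathbb D(\bG^+).
\]
From right to left, the closure conditions put these three frames in $\K$. By
reflection, $\F\in\K$. So $\K$ is defined by its theory.
\end{proof}

\begin{thm}\label{thm:class}
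Let $\cL$ be any LE-signature.
\begin{enumerate}
\item Some extension operator characterizes definability if and only if $\cL$ is
tame or a single negation.
\item Some functorial extension operator characterizes definability if and only
if $\cL$ is tame.
\end{enumerate}
\end{thm}
\begin{proof}
Tame signatures are covered by Theorem \ref{thm:tame} and Corollary
\ref{cor:double}. Note that an operator $E$ which characterizes definability
preserves validity, since every definable class is closed under it.

Let $\cL$ be neither tame nor a single negation, suppose that such an $E$ exists,
and take $\K$ from Theorem \ref{thm:obs}. It is closed under co-products. By item
2 of that theorem, it is closed under p-morphic images and reflects $E$. By item
3, it is closed under generated subframes and under $E$. So it is definable, a
contradiction.

It remains to treat a single negation $\rt$. By duality, assume $\rt\in\cG$.

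\emph{No functorial operator works.} Suppose that one given by $X$ does. Take the
ortholattices $B_k$ of case (A), without constants and with $\rt=\neg$, and a
frame $\F$ with $\F^+\cong\prod_kB_k$. Let $Q$ be a nonprincipal ultraproduct of
the $B_k$. Since $X(\F^+)$ validates the theory of $\F$ and
$X(Q)\hookrightarrow X(\F^+)$, the algebra $X(Q)^+$ is a complete modular
ortholattice in which $Q$ embeds. The classes in $Q$ of $\langle v_0\rangle$,
$\langle v_i\rangle$ and $\langle v_0+v_i\rangle$ satisfy \eqref{eq:A2} with
$a\neq0$ and all $u_m=0$. This contradicts Lemma \ref{lem:kap}.

\emph{Some operator works.} Let $E(\F)=(\prod_{(D,h)}D)_+$, where $D$ ranges over
the complete algebras in $\V(\F^+)$ whose carrier is a subset of that of $\F^+$,
and $h$ over the homomorphisms $\F^+\to D$. The identity is among the maps $h$,
so they embed $\F^+$ in the product. Thus $\F$ and $E(\F)$ validate the same
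sequents, and definable classes satisfy all the required conditions.

Conversely, let $\K$ be closed under the basic constructions and $E$. Let
$\mathsf C$ be the class of complete algebras $D$ with $D_+\in\K$. By (F3),
$\F\in\K$ iff $\F^+\in\mathsf C$. The class $\mathsf C$ is closed under products,
subalgebras closed under all joins and meets, and images of complete
homomorphisms. Projecting from $E(B_+)^+$ gives:
\begin{quote}
$(*)$ If $B\in\mathsf C$, $D\in\V(B)$ is complete, $|D|\leq|B|$, and there is a
homomorphism $B\to D$, then $D\in\mathsf C$.
\end{quote}
By closure under products, some $A\in\mathsf C$ has $\V(A)=\V(\mathsf C)$. It
suffices to find $Z\in\mathsf C$ with a homomorphism into every complete
$D\in\V(A)$. For then $(*)$, applied to $B=A^\kappa\times Z$ with $\kappa$ large,
puts every such $D$ in $\mathsf C$.

In $A$, let $l_n=\rt^{2n}\bot$ and $m_n=\rt^{2n}\top$. Then
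$l_0\leq l_1\leq\dots\leq m_1\leq m_0$, with $\rt l_n=m_n$ and $\rt m_n=l_{n+1}$.
If two of these elements coincide, then they form a finite subalgebra. It is the
initial algebra of $\V(A)$ and serves as $Z$.

Otherwise they form, together with the interval $[\bigvee l_n,\bigwedge m_n]$, a
subalgebra closed under all joins and meets. Collapsing the interval to a point
$z$ is a complete homomorphism onto a countable chain $Z_1\in\mathsf C$. Form
$Z_3$ by replacing $z$ with $l<z<m$, where $\rt$ fixes $z$ and swaps $l$ and $m$.
This is a complete algebra with $Z_1$ as a subalgebra. It is also a quotient of a
nonprincipal ultrapower of $Z_1$ over $\omega$: send the nonstandard $l_n$ to $l$
and the nonstandard $m_n$ to $m$. By $(*)$, $Z_3\in\mathsf C$, and hence
$Z=Z_3\setminus\{z\}\in\mathsf C$.

Given a complete $D\in\V(A)$, let $\mu$ be the least fixed point of the monotone
map $\rt^2$ on $D$. Then $\rt\mu$ is also a fixed point, so
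$l_n\leq\mu\leq\rt\mu\leq m_n$ in $D$. Sending $l$ to $\mu$, $m$ to $\rt\mu$, and
closed terms to their values is a homomorphism $Z\to D$.
\end{proof}

\begin{thm}\label{thm:all}
Let $\cL$ be any LE-signature. A class $\K$ of $\cL$-frames is definable if and
only if it is closed under co-products and exact subquotients.
\end{thm}
\begin{proof}
If $\F$ is an exact subquotient of $\bG$, then the algebra $j^{-1}[\bG^+]$ embeds
in $\bG^+$, and $\F^+$ is a subalgebra of its image under $q$. So $\F$ validates
the theory of $\bG$, which gives necessity. Conversely, let $\F$ validate the
theory of $\K$, and take $\bG$ and $A$ as in Lemma \ref{lem:birk}. Let $\bH$ be
the filter-ideal frame of $A$. By (F4), the two homomorphisms extend to the duals
$q,j$ of p-morphisms $\F^\star\hookrightarrow\bH\twoheadleftarrow\bG^\star$. As
$q[A]=\F^+$ and $j[A]\subseteq\bG^+$, the frame $\F$ is an exact subquotient of
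$\bG$.
\end{proof}

Suppose that a class satisfies the four conditions of \cite{CPT} and is closed
under filter-ideal extensions. Then it is plainly closed under exact
subquotients, and so is definable. Together with the enlargement property
\cite[Section 4]{CPT}, by which $\F^\star$ is a p-morphic image of an ultrapower
of $\F$, this recovers the main theorem of \cite{CPT}.

\section{Applications}\label{sec:app}

A logic is \emph{canonical} if its variety is closed under $A\mapsto A^\delta$.

\begin{cor}
In a tame signature, every LE-logic is sound and complete for a single frame.
Hence logics correspond bijectively to the classes described in Theorem
\ref{thm:tame}. The class of a logic is closed under filter-ideal extensions if
and only if the logic is canonical.
\end{cor}
\begin{proof}
By Corollary \ref{cor:double}, the double frame of the Lindenbaum--Tarski algebra
validates exactly the sequents of the logic. If the class is closed under
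filter-ideal extensions and $A$ validates the logic, then so does
$(A^\sharp)^\delta$, in which $A^\delta$ embeds. The converse is immediate.
\end{proof}

\begin{example}
Modularity is not canonical \cite{Ha}. So the polarities with a modular concept
lattice form a definable class that is not closed under filter-ideal extensions.
By the enlargement property, it is not closed under ultrapowers either. Theorem
\ref{thm:tame} covers this class, while the theorems of \cite{CPT,Go} do not.
\end{example}

\begin{example}
Closure under double extensions cannot be dropped from Theorem \ref{thm:tame}, and
the four conditions of \cite{CPT} do not suffice on their own. In the signature
$\{\Box\}$, consider the frames satisfying $\bigvee_n\Box^n\bot=\top$. This class
is closed under the basic constructions, and reflects every extension operator
by the argument for Theorem \ref{thm:obs}(2). It contains the frame of the chain
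$\omega+1$ with $\Box n=n+1$ and $\Box\omega=\omega$. Collapsing the finite
elements maps this algebra onto the two-element chain with $\Box$ the identity,
whose frame is not in the class. So the class is not definable.
\end{example}

\begin{example}
Reflection cannot be dropped either. Consider the polarities whose concept
lattice satisfies
$x\vee\bigwedge_{i\in I}y_i=\bigwedge_{J}(x\vee\bigwedge_{i\in J}y_i)$ for all
families, where $J$ ranges over the finite subsets of $I$. This class is closed
under the basic constructions. It contains every double extension, since filter
lattices satisfy this law. If it were definable, it would therefore contain all
polarities. But the law fails in the lattice consisting of an infinite descending
chain $y_1>y_2>\cdots$, an element $x$ incomparable with all $y_i$, and two
bounds.
\end{example}

\section{Conclusions}\label{sec:concl}

\paragraph{Present contributions.} In tame signatures, replacing the filter-ideal
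extension by the double extension gives a Goldblatt-Thomason theorem with no
hypothesis on the class. No functorial operator does this in any other signature.
Apart from a single negation, no operator does so at all. Theorem \ref{thm:obs}
shows that this failure persists if one allows several extension operators, or
morphisms dual to homomorphisms that are not complete.

\paragraph{Further directions.} The classification concerns all frames of a
signature. It leaves open which particular logics in non-tame signatures, such as
extensions of the Lambek calculus, admit a theorem of the classical form relative
to their own frames.

\end{document}
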